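\documentclass[11pt]{amsart}
\usepackage{fullpage,amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{pro}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[teo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\Alg}{\operatorname{Alg}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\vol}{\operatorname{vol}}

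\begin{document}

\title{Weil classes and the integral Hodge conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Weil classes are the basic examples of Hodge classes on abelian varieties that do not come from divisors. The counterexamples of Engel, de Gaay Fortman and Schreieder to the integral Hodge conjecture for abelian varieties are rational multiples of powers of a divisor class, and they leave open whether integral Weil classes are algebraic. We prove that in general they are not. Fix a CM field, and take any family of abelian varieties of Weil type of sufficiently large dimension with multiplication by its ring of integers. Whatever the polarization, the very general member carries non-algebraic integral Weil classes, and a positive integer that makes all of them algebraic must be exponentially large in the dimension. For every imaginary quadratic field, with a suitable order, there are examples in dimension $8$. The proof rests on an exact criterion for the algebraicity of the integral Weil classes on powers of a principally polarized abelian variety. As one application, we characterize the cubic threefolds with universally trivial $\operatorname{CH}_0$ in terms of Weil classes.
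\end{abstract}

\maketitle

The Hodge conjecture for abelian varieties has long been tested on one particular kind of class. Suppose that a CM field $K$ acts on an abelian variety $Y$ up to isogeny, and that $H^1(Y,\QQ)$ has dimension $2n$ over $K$. The determinant $\bigwedge^{2n}_K H^1(Y,\QQ)$ is then a subspace $W(Y)$ of $H^{2n}(Y,\QQ)$. It consists of Hodge classes as soon as each complex embedding of $K$ occurs $n$ times in the tangent space of $Y$ \cite{weil,deligne}. In this case $Y$ is said to be of \emph{Weil type}, of rank $2n$, and the elements of $W(Y)$ are called \emph{Weil classes}. Weil observed that in general they are not polynomials in divisor classes, and Andr\'e \cite{andre} showed that their pull-backs span all Hodge classes on CM abelian varieties.

With rational coefficients, much is known. For imaginary quadratic fields, following work of Schoen \cite{schoen} and Koike \cite{koike} on special fields, Markman \cite{markman} proved that Weil classes are algebraic on all fourfolds and on sixfolds of split type. A proof of the Hodge conjecture for CM abelian varieties has been announced in \cite{openai}.

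With integer coefficients the picture changed only recently. Engel, de Gaay Fortman and Schreieder \cite{egfs} used matroidal degenerations to show that the classes $\theta^k/k!$, $1<k<g$, are not algebraic on a very general principally polarized abelian variety of dimension $g\ge4$. Engel and Schreieder \cite{es} then showed that the necessary multiples grow exponentially with $k$. These results concern denominators in the ring generated by a divisor. It is natural to ask whether the exceptional classes behave better, that is, whether the \emph{Weil lattice}
\[
W_\ZZ(Y):=W(Y)\cap H^{2n}(Y,\ZZ)
\]
consists of algebraic classes. We answer this in the negative, for every CM field:

\begin{teo}[Main theorem]\label{teo:main}
Let $K$ be a CM field, and let $Y$ be a very general member of any family of polarized abelian varieties of Weil type of rank $2n$ with multiplication by $\calO_K$. Let $p$ be a prime that is unramified, but not totally split, in $K$. Assume that
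\begin{itemize}
\item[(a)] $n>6p$, or
\item[(b)] $n>2p$ and $p$ does not divide the degree of the polarization.
\end{itemize}
Then there is a class $w\in W_\ZZ(Y)$ such that $mw$ is not algebraic for any integer $m$ prime to $p$.
\end{teo}

In case (a) there is no condition on the type of the polarization or on the discriminant. In particular the failure cannot be repaired by an $\calO_K$-linear isogeny. Letting $p$ vary, we obtain a lower bound for the denominators in any proof of the Hodge conjecture for Weil classes:

\begin{cor}\label{cor:growth}
Let $K$ and $Y$ be as in Theorem \ref{teo:main}, and let $d$ be the degree of the Galois closure of $K$. If $N$ is a positive integer such that $N\cdot W_\ZZ(Y)$ consists of algebraic classes, then
\[
\log N\ \ge\ \Big(1-\frac1d-o(1)\Big)\frac n6\qquad (n\to\infty),
\]
where the error term depends only on $K$.
\end{cor}

When $K$ is imaginary quadratic, $Y$ has dimension $2n$, and its Hodge classes of degree $2n$ are spanned by $W(Y)$ and the $n$-th power of the polarization $\lambda$. Here we can constrain every cycle:

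\begin{teo}\label{teo:quadratic}
In the situation of Theorem \ref{teo:main}, assume that $K$ is imaginary quadratic. Let $Z$ be an algebraic cycle of codimension $n$ on $Y$, and write $[Z]=a\lambda^n+z$ with $a\in\QQ$ and $z\in W(Y)$. Then $z\in p\,W_\ZZ(Y)\otimes\ZZ_{(p)}$.
\end{teo}

Thus an integral Weil class that is not divisible by $p$ stays non-algebraic after adding any rational multiple of $\lambda^n$. Since $Y$ has Picard number one, the integral Hodge conjecture for abelian varieties fails even modulo the $\QQ$-algebra generated by divisors.

Our method is to specialize to the simplest abelian varieties of Weil type. These are the powers $X\otimes R$ of a principally polarized abelian variety $(X,\theta)$ of dimension $g$, where $R$ is an order in $K$. For them the question has a complete answer in terms of the minimal class
\[
\mu_X:=\theta^{g-1}/(g-1)!.
\]
Call a class \emph{$p$-algebraic} if some multiple of it by an integer prime to $p$ is algebraic.

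\begin{teo}\label{teo:criterion}
Let $(X,\theta)$ be any principally polarized abelian variety, $R$ an order in a CM field, and $p$ a prime. All classes in $W_\ZZ(X\otimes R)$ are $p$-algebraic if and only if at least one of the following holds:
\begin{itemize}
\item[(1)] the ring $R/pR$ is a product of copies of $\FF_p$;
\item[(2)] the minimal class $\mu_X$ is $p$-algebraic.
\end{itemize}
\end{teo}

The main point is that a Weil class, which has middle dimension, controls a curve class. We turn the Weil class into a correspondence on $X$, lift it to $K$-theory, apply the lift to the Poincar\'e bundle, and take a Chern class of the result. To pass to arbitrary families, we show that every family of large enough rank has a member containing $X\otimes\calO_K$ as a direct factor, up to an isogeny of degree prime to $p$.

The criterion gives examples of smaller dimension in the families that contain $X\otimes R$ itself:

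\begin{cor}\label{cor:eight}
Let $R$ be an order in a CM field, and let $p\le n/2$ be a prime such that $R/pR$ is not a product of copies of $\FF_p$. Consider the family of Weil type that contains the varieties $X\otimes R$ with $X$ principally polarized of dimension $n$. Its very general member has an integral Weil class that is not $p$-algebraic.

In particular, taking $R=\ZZ[\sqrt{-D}]$ and $p=2$, for every imaginary quadratic field there is a family of abelian eightfolds of Weil type whose very general member has non-algebraic integral Weil classes.
\end{cor}

It also gives a reformulation of a theorem of Voisin \cite{voisin}:

\begin{cor}\label{cor:cubic}
A smooth cubic threefold with intermediate Jacobian $X$ has universally trivial $\operatorname{CH}_0$ if and only if the integral Weil classes on the tenfold $X\otimes\ZZ[i]$ are algebraic.
\end{cor}

Let us say where the ingredients come from. The only non-algebraicity statement that we use is the theorem of \cite{egfs,es} on the minimal class, quoted as Theorem \ref{teo:ES}. Specializing Weil classes to $X\otimes K$ is the device by which Deligne \cite{deligne} proved that they are absolute Hodge, and Markman's construction \cite{markman} starts from varieties of the same kind. The use of Chern classes to produce minimal classes goes back to Mattuck's computation for Picard bundles \cite{mattuck}. The relation of the minimal class to integral Fourier transforms and to direct factors of Jacobians is due to Beckmann and de Gaay Fortman \cite{bgf} and Voisin \cite{voisinab}; it gives the sufficiency of (2) in Theorem \ref{teo:criterion}. Finally, our construction of direct factors is in the spirit of Zarhin's trick \cite{zarhin}.

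Our results have no bearing on the truth of the rational Hodge conjecture. We also do not decide whether integral Weil classes are algebraic on general fourfolds and sixfolds, or at the primes excluded from Theorem \ref{teo:main}.

\subsection*{Structure of the paper}
Section \ref{sec:weil} fixes the notation for families of Weil type and collects the results that we quote about very general abelian varieties. In Section \ref{sec:kunneth} we show that the minimal class is $p$-algebraic as soon as an algebraic correspondence, acting by a scalar in each degree, separates $H^1$ from $H^p$ modulo $p$. Section \ref{sec:tensor} obtains such correspondences from Weil classes, and proves Theorem \ref{teo:criterion} and its two corollaries. Section \ref{sec:factors} constructs the special members of an arbitrary family, using the arithmetic of Hermitian lattices. The remaining statements are proved in Section \ref{sec:proof}.

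\subsection*{Convention}
All varieties are complex. A class is \emph{algebraic} if it is a $\ZZ$-linear combination of classes of subvarieties, and $\Alg(Y)\subset H^*(Y,\ZZ)$ is the ring of such classes. We identify $H^k(Y,\ZZ)$, for an abelian variety $Y$, with the group of alternating $k$-forms on $H_1(Y,\ZZ)$. Sesquilinear forms are linear in the first variable.


\section{Abelian varieties of Weil type and their Weil lattices}\label{sec:weil}

We begin by reviewing the families that appear in Theorem \ref{teo:main}, following \cite[\S4]{deligne} and \cite{vg}. Throughout, $K$ is a CM field with conjugation $a\mapsto\bar a$ and maximal totally real subfield $F$.

\begin{dfn}
A \emph{polarized abelian variety of Weil type of rank $2n$} is an abelian variety $Y$, with an embedding $K\subset\End(Y)\otimes\QQ$ and a Riemann form $E$ on $\Lambda=H_1(Y,\ZZ)$, such that $E(ax,y)=E(x,\bar ay)$ for $a\in K$, and such that every embedding $K\to\CC$ occurs with multiplicity $n$ in the tangent space of $Y$. It has \emph{multiplication by $\calO_K$} if $\calO_K$ preserves $\Lambda$.
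\end{dfn}

The space $H=\Lambda\otimes\QQ$ has dimension $2n$ over $K$. There is a unique skew-Hermitian form $\psi:H\times H\to K$ with $E=\Tr_{K/\QQ}\psi$. If $\zeta\in K^*$ satisfies $\bar\zeta=-\zeta$, then $\zeta\psi$ is Hermitian, and the condition on multiplicities says that $\zeta\psi$ has signature $(n,n)$ at every real place of $F$.

Let $\calD$ be the set of $K$-linear complex structures $J$ on $H\otimes\RR$ for which $E$ is a Riemann form. This is a connected Hermitian symmetric domain, and each $J\in\calD$ defines a polarized abelian variety $Y_J$ of Weil type. We call $\{Y_J\}_{J\in\calD}$ the \emph{family} containing $Y$. A \emph{very general} member is one for which $J$ lies outside a suitable countable union of proper closed analytic subsets.

The Weil classes are the alternating forms that factor through the determinant over $K$:
\[
W(Y)=\Hom_\QQ\Big(\bigwedge\nolimits^{2n}_KH,\QQ\Big)\subset H^{2n}(Y,\QQ).
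\]
This is a $K$-vector space of dimension one, on which a $K$-linear endomorphism of $H$ acts by its determinant. Neither $W(Y_J)$ nor $W_\ZZ(Y_J)$ depends on $J$.

\begin{lem}\label{lem:special}
If a class in $\Hom(\bigwedge^{2k}\Lambda,\ZZ)$ is algebraic on a very general $Y_J$, then it is algebraic on every $Y_J$.
\end{lem}
\begin{proof}
The relative Hilbert scheme of the family has countably many components, each proper over $\calD$. Hence the locus where a given class is algebraic is a countable union of closed analytic subsets. There are countably many classes. We discard the loci of all those that are not algebraic on the whole of $\calD$.
\end{proof}

We will need two results on very general abelian varieties.

\begin{teo}[{Weil \cite{weil}, see \cite[Thm.~6.12]{vg}}]\label{teo:weil}
Let $K$ be imaginary quadratic, $n\ge2$, and let $Y$ be a very general member of a family of Weil type of rank $2n$, with polarization class $\lambda$. Then $Y$ has Picard number one, and its space of Hodge classes of degree $2n$ is $\QQ\lambda^n\oplus W(Y)$.
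\end{teo}

\begin{teo}[{\cite[Thm.~1.1]{egfs} for $p=2$, \cite[Thm.~1.1]{es} in general}]\label{teo:ES}
Let $p$ be a prime, and let $(X,\theta)$ be a very general principally polarized abelian variety of dimension $g\ge2p$. Then the class of every curve on $X$ is a multiple of $p\mu_X$. In particular $\mu_X$ is not $p$-algebraic.
\end{teo}

We close the section with two remarks on working at a single prime.

\begin{rem}\label{rem:isogeny}
The $p$-algebraic classes form the ring $\Alg(Y)\otimes\ZZ_{(p)}$. An integral class is algebraic if and only if it is $p$-algebraic for all $p$. If $f$ is a $K$-linear isogeny of degree prime to $p$, then $f^*$ is an isomorphism on cohomology with coefficients in $\ZZ_{(p)}$. It identifies the Weil classes, and also the $p$-algebraic classes, because $f_*f^*=\deg f$.
\end{rem}

\begin{rem}\label{rem:eigen}
Suppose that $Y$ has multiplication by $\calO_K$ and that $p$ is unramified in $K$. Let $\OO$ be the ring of integers of a finite unramified extension of $\QQ_p$ containing all conjugates of $K$. Then $\calO_K\otimes\OO=\prod_\sigma\OO$, the product being over the embeddings $\sigma:\calO_K\to\OO$. Accordingly
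\begin{equation}\label{eq:eigen}
H^1(Y,\OO)=\bigoplus_\sigma L_\sigma(Y),\qquad W_\ZZ(Y)\otimes\OO=\bigoplus_\sigma\det L_\sigma(Y),
\end{equation}
where the eigenspaces $L_\sigma(Y)$ are free of rank $2n$. The second equality holds because both sides are saturated in $H^{2n}(Y,\OO)$ and agree after inverting $p$. Since $\OO$ is faithfully flat over $\ZZ_{(p)}$, the Weil lattice consists of $p$-algebraic classes if and only if $\det L_\sigma(Y)\subset\Alg(Y)\otimes\OO$ for all $\sigma$.
\end{rem}


\section{K\"unneth components versus the minimal class}\label{sec:kunneth}

In this section we convert certain self-correspondences of a principally polarized abelian variety into one-cycles. No genericity assumption is made.

\subsection{Statement of the theorem}
Let $(X,\theta)$ be principally polarized of dimension $g$. A class $\Gamma$ on $X\times X$ acts on $H^*(X)$ by $\alpha\mapsto\pr_{2*}(\Gamma\cdot\pr_1^*\alpha)$, and it is determined by this action. Let
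\[
\pi_k\in H^{2g-k}(X,\ZZ)\otimes H^k(X,\ZZ),\qquad 0\le k\le 2g,
\]
be the K\"unneth components of the diagonal, so that $\pi_k$ acts as the projector onto $H^k(X)$.

\begin{teo}\label{teo:kunneth}
For a prime $p\le 2g$ the following are equivalent:
\begin{itemize}
\item[(1)] $\mu_X$ is $p$-algebraic;
\item[(2)] all the classes $\pi_k$ are $p$-algebraic;
\item[(3)] there are integers $a_0,\dots,a_{2g}$, with $a_1\not\equiv a_p\pmod p$, such that $\sum a_k\pi_k$ is algebraic.
\end{itemize}
The implication $(1)\Rightarrow(2)$ holds for every prime $p$.
\end{teo}

The transposed graph of multiplication by $m$ has class $\sum m^k\pi_k$, and $m\equiv m^p\pmod p$. So (3) asks for a correspondence that violates the congruence satisfied by all these graphs.

The implication $(2)\Rightarrow(3)$ is immediate, using a multiple of $\pi_1$. We prove $(3)\Rightarrow(1)$ in \S\ref{S:chern} and \S\ref{S:curve}, and $(1)\Rightarrow(2)$ in \S\ref{S:converse}.

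Let $\calP$ be the Poincar\'e bundle on $X\times X$, and put $\ell=c_1(\calP)\in H^1(X)\otimes H^1(X)$. The Fourier transform $\calF$ is the action of $e^\ell$. We will use the formulas
\begin{equation}\label{eq:fourier}
\calF\circ\calF=(-1)^g[-1]^*,\qquad \calF(\theta)=(-1)^{g-1}\mu_X,
\end{equation}
for which see \cite{beauville}.

\subsection{Chern classes of a transform of the Poincar\'e bundle}\label{S:chern}
For integers $a_1,\dots,a_N$ we set
\begin{equation}\label{eq:mN}
m_N(a)=\sum_{\Pi}\ \prod_{B\in\Pi}(-1)^{|B|-1}\,(|B|-1)!\;a_{|B|},
\end{equation}
where $\Pi$ runs over the partitions of the set $\{1,\dots,N\}$ into non-empty blocks $B$.

\begin{pro}\label{pro:chern}
If $a_0,\dots,a_{2g}$ are integers and $\sum a_k\pi_k$ is algebraic, then $m_{2g-2}(a)\,\mu_X$ is algebraic.
\end{pro}

\begin{proof}
Write $\sum a_k\pi_k=\sum n_i[Z_i]$, with $Z_i\subset X\times X$ subvarieties of codimension $g$, and put
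\[
\kappa=\sum n_i[\calO_{Z_i}]\in K_0(X\times X).
\]
Then $\ch(\kappa)$ is the sum of $\sum a_k\pi_k$ and classes of degree greater than $2g$. So the action $T$ of $\ch(\kappa)$ on $H^*(X,\QQ)$ satisfies
\begin{equation}\label{eq:triangular}
T\alpha\in a_k\alpha+\bigoplus_{i>k}H^i(X,\QQ)\qquad\text{for }\alpha\in H^k(X,\QQ).
\end{equation}
Using the projections from $X\times X\times X$, define
\[
\xi=\pr_{23*}\big(\pr_{12}^*\kappa\cdot\pr_{13}^*[\calP]\big)\in K_0(X\times X).
\]
The tangent bundle of $X$ is trivial, so Grothendieck--Riemann--Roch gives
\begin{equation}\label{eq:grr}
\ch(\xi)=(T\otimes\operatorname{id})(e^\ell).
\end{equation}

We have no control over the higher terms in \eqref{eq:triangular}, but they can be discarded as follows. Consider the graded subring
\[
\mathcal B=\bigoplus_{i\ge j}H^i(X,\QQ)\otimes H^j(X,\QQ)\subset H^*(X\times X,\QQ).
\]
The summands with $i>j$ form an ideal of $\mathcal B$. Hence the projection $\rho$ onto the summands with $i=j$ is a homomorphism of graded rings. Since $\ell^k\in H^k\otimes H^k$, equations \eqref{eq:triangular} and \eqref{eq:grr} show that $\ch(\xi)\in\mathcal B$ and that
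\[
\rho(\ch_k(\xi))=a_k\,\frac{\ell^k}{k!}\qquad(0\le k\le 2g).
\]
By Newton's identities, the total Chern class is
\[
c(\xi)=\exp\Big(\sum_{k\ge1}(-1)^{k-1}(k-1)!\,\ch_k(\xi)\Big).
\]
It therefore lies in $\mathcal B$. Applying $\rho$ and expanding by the exponential formula, we get
\begin{equation}\label{eq:cN}
\rho(c_N(\xi))=m_N(a)\,\frac{\ell^N}{N!}\qquad(0\le N\le 2g).
\end{equation}

Now take $N=2g-2$. Chern classes of elements of $K_0$ are algebraic, so
\[
\beta=\pr_{2*}\big(c_{2g-2}(\xi)\cdot\pr_1^*\theta\big)
\]
is algebraic. The only K\"unneth component of $c_{2g-2}(\xi)$ that contributes to $\beta$ has degree $2g-2$ in the first factor. As the total degree is $4g-4$, this component is $\rho(c_{2g-2}(\xi))$. By \eqref{eq:cN} and \eqref{eq:fourier},
\[
\beta=m_{2g-2}(a)\,\calF(\theta)=\pm\, m_{2g-2}(a)\,\mu_X.\qedhere
\]
\end{proof}

\subsection{From a correspondence to the minimal class}\label{S:curve}
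Assume condition (3) of Theorem \ref{teo:kunneth}. Let $S\subset\ZZ^{2g+1}$ be the group of sequences $a$ for which $\sum a_k\pi_k$ is algebraic, and consider the homomorphism
\[
S\to\FF_p^{\,p},\qquad a\mapsto(a_1,\dots,a_p).
\]
Its image contains $(m,m^2,\dots,m^p)$ for $1\le m\le p-1$. By the Vandermonde determinant these vectors are linearly independent, so they span the hyperplane $\{x_1=x_p\}$. By (3), the image also contains a vector outside this hyperplane. Hence the homomorphism is surjective, and we can choose $a\in S$ with
\[
a_1\equiv1,\qquad a_2\equiv\dots\equiv a_p\equiv0\pmod p.
\]

For this choice, every block $B$ with at least two elements contributes a factor divisible by $p$ to \eqref{eq:mN}. Indeed, $p$ divides $a_{|B|}$ if $2\le|B|\le p$, and $p$ divides $(|B|-1)!$ if $|B|>p$. Only the partition into singletons survives modulo $p$, so $m_{2g-2}(a)\equiv1\pmod p$. Proposition \ref{pro:chern} now shows that $\mu_X$ is $p$-algebraic.

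\subsection{Completion of the proof of Theorem \ref{teo:kunneth}}\label{S:converse}
The remaining implication follows from a known result.

\begin{teo}[{Beckmann--de Gaay Fortman \cite[Thm.~1.1]{bgf}}]\label{teo:bgf}
If the minimal class of a principally polarized abelian variety is algebraic, then so is every component $\ell^k/k!$ of the Chern character of its Poincar\'e bundle.
\end{teo}

This applies to any product $A$ of Jacobians, say of dimension $r$. By the first formula in \eqref{eq:fourier}, the K\"unneth component $\pi_k^A$ is, up to sign, the composition of the correspondences $\ell^{2r-k}/(2r-k)!$ and $\ell^k/k!$. Hence all $\pi_k^A$ are algebraic.

Suppose now that $m\mu_X=\sum n_i[C_i]$, with $p\nmid m$ and $C_i\subset X$ irreducible curves. Let $A_i$ be the Jacobian of the normalization of $C_i$. Let $f_i:A_i\to X$ be the induced homomorphism, and $\hat f_i:X\to A_i$ its dual with respect to the principal polarizations. The endomorphism $f_i\hat f_i$ depends linearly on the class $[C_i]$, and under this linear map $\mu_X$ corresponds to the identity (see \cite[\S11.6 and \S12.2]{bl}). Thus $\sum n_if_i\hat f_i=m$.

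With $A=\prod A_i$, we obtain homomorphisms $j:X\to A$ and $q:A\to X$ with $qj=m$. The algebraic correspondence $j^*\circ\pi_k^A\circ q^*$ has class $m^k\pi_k$. So $\pi_k$ is $p$-algebraic, and Theorem \ref{teo:kunneth} is proved.\qed


\section{Weil classes on powers of a principally polarized abelian variety}\label{sec:tensor}

Here we compute the Weil lattice of $X\otimes R$ in terms of K\"unneth components and deduce Theorem \ref{teo:criterion}.

Let $(X,\theta)$ be principally polarized of dimension $g$, with lattice $M=H_1(X,\ZZ)$ and Riemann form $E_X$, and put $V=M\otimes\QQ$. For an order $R\subset K$, we write $X\otimes R$ for the complex torus with lattice $M\otimes R$ and complex structure induced from $X$. The skew-Hermitian form
\begin{equation}\label{eq:psiX}
\psi_X(x\otimes a,y\otimes b)=E_X(x,y)\,a\bar b
\end{equation}
has as its trace a Riemann form, since $\Tr(a\bar b)$ is positive definite. In this way $X\otimes R$ is of Weil type of rank $2g$. For fixed $R$ and $g$, all these varieties belong to one family.

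Let $\vol\in H^{2g}(X,\ZZ)$ be the class of a point. It identifies $\bigwedge_K^{2g}(V\otimes K)$ with $K$. So the Weil classes of $X\otimes R$ are the forms
\[
w_\phi(x_1\otimes b_1,\dots,x_{2g}\otimes b_{2g})=\phi(b_1\cdots b_{2g})\,\vol(x_1,\dots,x_{2g}),\qquad\phi\in\Hom_\QQ(K,\QQ).
\]
The class $w_\phi$ is integral if and only if $\phi(R)\subset\ZZ$.

Let $s:X^r\to X$ be the sum map. For $k=(k_1,\dots,k_r)$ with $\sum k_i=2g$, let $s_k$ be the component of $s^*\vol$ in $H^{k_1}(X)\otimes\dots\otimes H^{k_r}(X)$.

\begin{lem}\label{lem:pullback}
For $b=(b_1,\dots,b_r)\in R^r$, let $f_b:X^r\to X\otimes R$ be the homomorphism $(x_i)\mapsto\sum x_i\otimes b_i$. Then
\begin{equation}\label{eq:pullback}
f_b^*w_\phi=\sum_k\phi(b_1^{k_1}\cdots b_r^{k_r})\,s_k.
\end{equation}
In particular, for every $c\in R$ we have
\begin{equation}\label{eq:fake}
f_{(1,-c)}^*\,w_\phi=\sum_{k=0}^{2g}\phi(c^k)\,\pi_k.
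\end{equation}
\end{lem}

\begin{proof}
Evaluate both sides of \eqref{eq:pullback} on $2g$ vectors $x_1,\dots,x_{2g}$, of which $k_i$ are placed in the $i$-th summand of $M^r$. Both give $\phi(b_1^{k_1}\cdots b_r^{k_r})\vol(x_1,\dots,x_{2g})$.

The class of the diagonal is the pull-back of $\vol$ under $(x,y)\mapsto x-y$. Hence $\pi_k=(-1)^ks_{(2g-k,k)}$, and \eqref{eq:fake} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:criterion}]
Suppose that all integral Weil classes are $p$-algebraic and that (1) fails. We must show that $\mu_X$ is $p$-algebraic. This is clear if $p\ge g$, since $(g-1)!\,\mu_X=\theta^{g-1}$. So let $p<g$.

A finite commutative $\FF_p$-algebra in which $c^p=c$ holds identically is a product of copies of $\FF_p$. Hence there is $c\in R$ with $c^p-c\notin pR$. Choose $\phi\in\Hom(R,\ZZ)$ with $\phi(c)\not\equiv\phi(c^p)\pmod p$. By \eqref{eq:fake}, the class $m\sum\phi(c^k)\pi_k$ is algebraic for some $m$ prime to $p$. Theorem \ref{teo:kunneth} then gives (2).

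For the converse, take $b$ to be a $\ZZ$-basis of $R$, so that $f_b$ is an isomorphism. If (2) holds, all $\pi_k$ are $p$-algebraic by Theorem \ref{teo:kunneth}. The class $s_k$ is obtained from the algebraic class $s^*\vol$ by applying $\pi_{k_i}$ in the $i$-th factor, for each $i$. So every $s_k$ is $p$-algebraic, and by \eqref{eq:pullback} so is every integral Weil class.

If (1) holds, then $R\otimes\ZZ_p\cong\ZZ_p^r$ by Hensel's lemma. The ring homomorphisms $\sigma:R\to\ZZ_p$ thus form a basis of $\Hom(R,\ZZ_p)$. By \eqref{eq:pullback}, extended $\ZZ_p$-linearly, $f_b^*w_\sigma$ is the value of the polynomial map
\[
(t_1,\dots,t_r)\longmapsto\sum_kt_1^{k_1}\cdots t_r^{k_r}s_k
\]
at the point $(\sigma(b_i))\in\ZZ_p^r$. At a point of $\ZZ^r$ the value is algebraic, being the pull-back of $\vol$ under $(x_i)\mapsto\sum t_ix_i$. As $\ZZ^r$ is dense in $\ZZ_p^r$, all values on $\ZZ_p^r$ lie in the closed submodule $\Alg(X^r)\otimes\ZZ_p$. By faithful flatness, the integral Weil classes are $p$-algebraic.
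\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:eight}]
Take $X$ very general of dimension $n\ge2p$. By Theorems \ref{teo:ES} and \ref{teo:criterion}, some integral Weil class is not $p$-algebraic on $X\otimes R$. By Lemma \ref{lem:special}, it is not $p$-algebraic on the very general member of the family. For the last assertion, note that $\ZZ[\sqrt{-D}]/(2)\cong\FF_2[t]/(t+D)^2$ is not reduced, and take $n=4$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:cubic}]
By \cite[Thm.~1.7]{voisin}, the cubic has universally trivial $\operatorname{CH}_0$ if and only if $\mu_X$ is algebraic. Since $X$ is a Prym variety \cite{mumford}, the class $2\mu_X$ is represented by an Abel--Prym curve. Hence $\mu_X$ is $p$-algebraic for all odd $p$, and by Theorem \ref{teo:criterion} so are the integral Weil classes. As $\ZZ[i]/(2)$ is not reduced, the same theorem shows that they are all $2$-algebraic if and only if $\mu_X$ is.
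\end{proof}


\section{Direct factors in families of Weil type}\label{sec:factors}

A general family of Weil type contains no member of the form $X\otimes\calO_K$, because the polarizations do not match. We show that such varieties nevertheless occur as direct factors, provided that we do not ask the factor to be orthogonal to its complement.

\subsection{Statement of the theorem}
We keep the notation of Section \ref{sec:weil}, and assume that $\calO_K$ preserves $\Lambda$.

\begin{teo}\label{teo:factor}
Let $p$ be a prime unramified in $K$, and let $(X,\theta)$ be a principally polarized abelian variety of dimension $g$. Assume that
\begin{itemize}
\item[(a)] $n>3g$, or
\item[(b)] $n>g$ and $p$ does not divide the degree of the polarization $E$.
\end{itemize}
Then there is $J\in\calD$ such that the following hold:
\begin{itemize}
\item[(1)] There are an $\calO_K$-stable abelian subvariety $Y_1\subset Y_J$ and an $\calO_K$-linear isogeny
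\[
(X\otimes\calO_K)\times Y_1\to Y_J
\]
of degree prime to $p$.
\item[(2)] There is $e\in H$, with $\psi(e,e)\ne0$, such that the orthogonal projector onto $Ke$ lies in $\End(Y_J)\otimes\ZZ_{(p)}$.
\end{itemize}
\end{teo}

Set $r=2$ in case (a), and $r=1$ in case (b). Let $\langle\ ,\ \rangle$ be the standard Hermitian form on $K^r$, and equip $P=V\otimes K^r$ with the skew-Hermitian form $E_X\otimes\langle\ ,\ \rangle$. We will embed $P$ in $H$ in a good position with respect to $\Lambda$, first $p$-adically and then globally. The complex structure of $X$ will then be extended from $P$ to $H$.

\subsection{Hermitian lattices at an unramified prime}
A subscript $p$ denotes the tensor product with $\ZZ_p$, and we write $\calO_p=\calO_K\otimes\ZZ_p$.

\begin{lem}\label{lem:local}
There exist a $K_p$-linear isometric embedding $\iota:P_p\to H_p$, vectors $u,u'\in K_p^r$ with $\langle u,u'\rangle=1$, and a vector $e\in\iota(P_p)^\perp$ with $\psi(e,e)\in K_p^*$, such that
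\begin{itemize}
\item[(i)] $\iota(M\otimes u)\subset\Lambda_p$;
\item[(ii)] $\psi\big(\Lambda_p,\iota(M\otimes u')\big)\subset\calO_p$;
\item[(iii)] the orthogonal projector onto $K_pe$ preserves $\Lambda_p$.
\end{itemize}
\end{lem}

\begin{proof}
All the data decompose according to the places $v$ of $F$ above $p$. We fix one such place and keep the same notation for the $v$-components. Then $p$ is a uniformizer of $F_v$. The ring $\calO_p$ is either $\calO_{F_v}\times\calO_{F_v}$, or the ring of integers of the unramified quadratic extension of $F_v$. In both cases the trace to $\calO_{F_v}$ is surjective, the norm is surjective on units, and there is a unit $\delta$ with $\bar\delta=-\delta$. The form $h=\delta\psi$ is Hermitian.

The lattice $\Lambda_p$ has an orthogonal basis. In the split case this is the theorem on elementary divisors. In the other case, surjectivity of the trace shows that the least valuation of $h(x,y)$ on $\Lambda_p$ is attained with $x=y$; such a vector splits off orthogonally, and we continue by induction. Rescaling by units, we obtain an orthogonal basis $b_1,\dots,b_{2n}$ with
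\[
h(b_i,b_i)=\pm p^{\nu_i},\qquad\nu_i\in\ZZ,
\]
where the signs can be prescribed arbitrarily.

\smallskip
\emph{Case} (b). The different of $K$ is prime to $p$, so $\Lambda_p$ is self-dual for $\psi$. Thus all $\nu_i$ vanish, and we may take the basis orthonormal. For the same reason $M\otimes\calO_p$ has an orthonormal basis for $\delta\psi_X$. Let $\iota$ send it to $b_1,\dots,b_{2g}$, and put $u=u'=1$ and $e=b_{2g+1}$.

\smallskip
\emph{Case} (a). Sort the indices by the parity of $\nu_i$, and group each of the two classes into triples. At most four indices are left over. Since $2n\ge6g+2$, the number of triples is at least $(6g-2)/3$, hence at least $2g$. We choose $2g$ of them, and let $e$ be a basis vector that does not occur in these.

Write a chosen triple as $(i,j,k)$ with $\nu_i\le\nu_j\le\nu_k$, and prescribe the signs so that
\[
h(b_i,b_i)=-p^{\nu_i},\qquad h(b_j,b_j)=p^{\nu_j},\qquad h(b_k,b_k)=-p^{\nu_k}.
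\]
Put
\[
x=b_j+p^{(\nu_j-\nu_i)/2}\,b_i,\qquad y=\bar\delta\,p^{-\nu_j}\big(b_j+p^{(\nu_j-\nu_k)/2}\,b_k\big).
\]
Both vectors are isotropic, and $x\in\Lambda_p$. Moreover
\[
\psi(b_j,y)=1,\qquad\psi(b_k,y)=-p^{(\nu_k-\nu_j)/2},
\]
and $y$ is orthogonal to all other basis vectors. So $\psi(x,y)=1$ and $\psi(\Lambda_p,y)\subset\calO_p$. The chosen triples give mutually orthogonal pairs $(x_t,y_t)$, $1\le t\le2g$, of this kind.

Choose $c\in\calO_p^*$ with $c\bar c=-1$, and put $u=(1,c)$ and $u'=\frac12(1,-c)$. These vectors are isotropic, form a basis of $K_p^2$, and satisfy $\langle u,u'\rangle=1$. Let $(m_t)$ and $(m_t')$ be bases of $M$ that are dual under $E_X$, and define
\[
\iota(m_t\otimes u)=x_t,\qquad\iota(m'_t\otimes u')=y_t.
\]
The Gram matrices on the two sides agree, so $\iota$ is an isometric embedding. Conditions (i)--(iii) hold by construction.
\end{proof}

\subsection{Approximation}

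\begin{lem}\label{lem:global}
In Lemma \ref{lem:local} we may arrange that $\iota$ comes from an isometric embedding $P\to H$, and that $e\in H$.
\end{lem}

\begin{proof}
A Hermitian form over $K$ of signature $(m,m)$ at all real places, with $m\ge2$, defines a totally indefinite quadratic form over $F$ in $4m\ge8$ variables. It is isotropic by the Hasse--Minkowski theorem. Splitting off hyperbolic planes one at a time, we see that $H$ contains an orthogonal sum of $n-1$ of them. The space $P$ has a totally isotropic subspace of half its dimension, so it is a sum of $rg$ hyperbolic planes. In both cases $rg\le n-1$. Hence there is an isometric embedding $\iota_0:P\to H$.

By Witt's theorem, $\iota=\gamma_p\iota_0$ for some $\gamma_p$ in the unitary group $U(H_p)$. The group $U(H)$ is dense in $U(H_p)$. Indeed, the unitary group is connected, and the Cayley transform identifies a dense open subset of it with an open subset of an affine space. Since the stabilizer of $\Lambda_p$ is open, there is $\gamma\in U(H)$ such that $\gamma'=\gamma\gamma_p^{-1}$ preserves $\Lambda_p$. Replacing $\iota$ by $\gamma'\iota=\gamma\iota_0$ and $e$ by $\gamma'e$ does not affect (i)--(iii), and makes $\iota$ rational.

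The vector $e$ now lies in $H'_p$, where $H'=\iota(P)^\perp\subset H$. The conditions $\psi(e,e)\in K_p^*$ and (iii) are open in $H'_p$. So we may replace $e$ by a nearby vector of $H'$.
\end{proof}

\subsection{Completion of the proof of Theorem \ref{teo:factor}}
Take $\iota,u,u',e$ as in Lemma \ref{lem:global}, and extend $e$ to an orthogonal basis of $H'$ over $K$. We define $J$ separately on each summand of the resulting orthogonal decomposition of $H\otimes\RR$.

On $\iota(P)\otimes\RR$ we use the complex structure induced from $X$. There $E$ equals $E_X\otimes\Tr\langle\ ,\ \rangle$, which is a Riemann form. For a basis vector $e'$ of $H'$, the space $Ke'\otimes\RR$ is an $E$-orthogonal sum of complex lines, one for each real place of $F$. On each line, exactly one of the two complex structures $\pm\sqrt{-1}$ makes $E$ a Riemann form, and we use that one. This defines $J\in\calD$. The projector onto $Ke$ commutes with $J$ and preserves $\Lambda_p$, which proves (2).

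For (1), put $Y_0=X\otimes\calO_K$, and consider the $K_p$-linear maps
\[
j,j':V\otimes K_p\to H_p,\qquad j(x\otimes a)=\iota(x\otimes au),\quad j'(x\otimes a)=\iota(x\otimes au').
\]
Let $q:H_p\to V\otimes K_p$ be the adjoint of $j'$ with respect to $\psi$ and $\psi_X$. Then $qj=\langle u,u'\rangle=1$. By (i), $j$ maps $M\otimes\calO_p$ into $\Lambda_p$. By (ii) and the self-duality of $M\otimes\calO_p$, the map $q$ sends $\Lambda_p$ into $M\otimes\calO_p$.

The map $j$ is a $K_p$-linear combination of the $r$ coordinate inclusions $V\otimes K\to\iota(P)\subset H$, and $q$ is a $K_p$-linear combination of their adjoints. These inclusions and adjoints are $K$-linear morphisms of Hodge structures. Homomorphisms of abelian varieties form a saturated subgroup of the homomorphisms between their lattices. It follows that
\[
j\in\Hom_{\calO_K}(Y_0,Y_J)\otimes\ZZ_p,\qquad q\in\Hom_{\calO_K}(Y_J,Y_0)\otimes\ZZ_p.
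\]

Choose $\calO_K$-linear homomorphisms $j_0$ and $q_0$ congruent to $j$ and $q$ modulo $p$. Then $q_0j_0\equiv1\pmod p$, so $q_0j_0$ is an automorphism of $H_1(Y_0,\ZZ_{(p)})$. Hence $\Lambda\otimes\ZZ_{(p)}$ is the direct sum of the image of $j_0$ and the kernel of $q_0$. If $Y_1$ is the identity component of $\ker q_0$, the natural map $Y_0\times Y_1\to Y_J$ is therefore an isogeny of degree prime to $p$.\qed


\section{Weil classes on the very general member}\label{sec:proof}

It remains to pass from a product to its factor $X\otimes\calO_K$. Removing a factor requires integrating against an algebraic class on it, and we know nothing about the cycles on $Y_1$. The following lemma shows that the hypothesis itself supplies the class that is needed.

\begin{lem}\label{lem:strip}
Let $p$ be unramified in $K$, let $Y_0=X\otimes\calO_K$, and let $Y_1$ be of Weil type with multiplication by $\calO_K$. If all classes in $W_\ZZ(Y_0\times Y_1)$ are $p$-algebraic, then so are all classes in $W_\ZZ(Y_0)$.
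\end{lem}

\begin{proof}
We use Remark \ref{rem:eigen}. Let $u_\sigma$ and $v_\sigma$ generate $\det L_\sigma(Y_0)$ and $\det L_\sigma(Y_1)$ respectively. By hypothesis,
\[
u_\sigma\otimes v_\sigma\in\Alg(Y_0\times Y_1)\otimes\OO\qquad\text{for all }\sigma.
\]

Let $f:X\to Y_0$ be the map $x\mapsto x\otimes1$. The eigenspace $L_\sigma(Y_0)$ consists of the linear forms $\alpha\otimes\sigma$ on $M\otimes\calO_K$, with $\alpha\in H^1(X,\OO)$, and $f^*(\alpha\otimes\sigma)=\alpha$. Hence $\int_Xf^*u_\sigma$ is a unit of $\OO$. Pulling $u_\sigma\otimes v_\sigma$ back to $X\times Y_1$ and pushing forward to $Y_1$, we find that
\[
v_\sigma\in\Alg(Y_1)\otimes\OO\qquad\text{for all }\sigma.
\]

By \eqref{eq:eigen}, the product $\prod_\tau v_\tau$ generates the top cohomology of $Y_1$ over $\OO$. Multiply $u_\sigma\otimes v_\sigma$ by the pull-back of $\prod_{\tau\ne\sigma}v_\tau$, and push forward to $Y_0$. The result is a unit multiple of $u_\sigma$, and it lies in $\Alg(Y_0)\otimes\OO$.
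\end{proof}

\begin{pro}\label{pro:special}
Under the assumptions of Theorem \ref{teo:main}, there is $J\in\calD$ such that $Y_J$ has property (2) of Theorem \ref{teo:factor}, and such that some class in $W_\ZZ(Y_J)$ is not $p$-algebraic.
\end{pro}

\begin{proof}
Let $X$ be a very general principally polarized abelian variety of dimension $g=2p$. The assumptions of Theorem \ref{teo:factor} are satisfied; let $J$ and $Y_1$ be as given there. Comparing multiplicities in the tangent spaces shows that $Y_1$ is of Weil type.

Suppose that all classes in $W_\ZZ(Y_J)$ are $p$-algebraic. By Remark \ref{rem:isogeny} and Lemma \ref{lem:strip}, the same is true for $X\otimes\calO_K$. Since $p$ is not totally split, $\calO_K/p\calO_K$ is not a product of copies of $\FF_p$. Theorem \ref{teo:criterion} then shows that $\mu_X$ is $p$-algebraic, contradicting Theorem \ref{teo:ES}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:main}]
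Let $w$ be an integral Weil class that is not $p$-algebraic on the member $Y_J$ of Proposition \ref{pro:special}. By Lemma \ref{lem:special}, it is not $p$-algebraic on the very general member.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:growth}]
By Theorem \ref{teo:main}(a), $N$ is divisible by every prime $p<n/6$ that is unramified and not totally split in $K$. Only finitely many primes ramify, and a prime is totally split in $K$ if and only if it is totally split in the Galois closure. By the prime number theorem and the Chebotarev density theorem, the sum of $\log p$ over the remaining primes $p<x$ is $(1-1/d+o(1))x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:quadratic}]
The decomposition $[Z]=a\lambda^n+z$ exists by Theorem \ref{teo:weil}. The prime $p$ is inert, so $\calO=\calO_K\otimes\ZZ_{(p)}$ is a discrete valuation ring with uniformizer $p$ and residue field $\FF_{p^2}$. The group $W_{(p)}=W_\ZZ(Y)\otimes\ZZ_{(p)}$ is a free $\calO$-module of rank one.

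We first check that $z\in W_{(p)}$. In the decomposition
\[
H^{2n}(Y,\OO)=\bigoplus_{i+j=2n}\bigwedge\nolimits^iL_\sigma(Y)\otimes\bigwedge\nolimits^jL_{\bar\sigma}(Y),
\]
the class $\lambda^n$ has type $(n,n)$. So $z$ is the sum of the components of $[Z]$ of types $(2n,0)$ and $(0,2n)$, and these are integral over $\OO$.

Suppose that $z\notin pW_{(p)}$, so that $z$ generates $W_{(p)}$ over $\calO$. By Lemma \ref{lem:special}, the class $a\lambda^n+z$ is algebraic on the member $Y_J$ of Proposition \ref{pro:special}. Choose $c\in\calO$ whose residue generates $\FF_{p^2}^*$, and put $b=c/\bar c$. Then $b\bar b=1$. The residue of $b$ has order $p+1$, so it does not lie in $\FF_p$.

Let $t$ be the $K$-linear automorphism of $H$ that multiplies $e$ by $b$ and fixes $e^\perp$. By property (2) of Theorem \ref{teo:factor}, we have $t\in\End(Y_J)\otimes\ZZ_{(p)}$. Hence $t^*$ preserves the $p$-algebraic classes of $Y_J$. Since $t$ is unitary with determinant $b$, it fixes $\lambda$ and acts on the Weil classes as multiplication by $b$. Therefore
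\[
(t^*-1)(a\lambda^n+z)=(b-1)z\qquad\text{and}\qquad t^*\big((b-1)z\big)=b(b-1)z
\]
are $p$-algebraic on $Y_J$. Now $b-1$ is a unit, and $1,b$ form a basis of $\calO$ over $\ZZ_{(p)}$. So these two classes span $W_{(p)}$ over $\ZZ_{(p)}$, contradicting Proposition \ref{pro:special}.
\end{proof}

\begin{rem}
If $p$ is totally split in $K$, then by Theorem \ref{teo:criterion} the integral Weil classes on $X\otimes\calO_K$ are $p$-algebraic for every $X$. These special varieties thus give no obstruction at such primes. We do not know whether there is one on the very general member.
\end{rem}


\end{document}
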